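\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cvloi}{\stackrel{\mathcal{L}}{\longrightarrow}}

\title{Exact rate and range of validity for the limit law\\ of the local time of Brox's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

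\begin{document}
\maketitle

\begin{abstract}
Let $L^*(t)$ be the maximum local time of a one-dimensional diffusion in a Brownian potential. P.~Andreoletti and R.~Diel proved that $L^*(t)/t$ converges in law. We show that it converges in total variation, at the exact rate $(\log t)^{-2}$, and we expand its law to all orders in $1/\log t$. Near the favorite point, the local time process can be coupled with $t$ times its limit profile so that the two differ by at most $2$, outside an event of probability $O((\log t)^{-2})$. We also give equivalents, uniform in time, for both tails of $L^*(t)$. They show that the limit law predicts the tail probabilities correctly if and only if the level lies well between $t/\log t$ and $t^2$.
\end{abstract}

{\small\noindent MSC: 60J55, 60K37. \emph{Key words:} diffusion in Brownian potential, local time, rate of convergence.}

\section{Introduction}
\subsection{The model}
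Let $(W(x),\ x\in\R)$ be a two-sided standard Brownian motion. \emph{Brox's diffusion} is the process $X$ which starts from $0$ and, given $W$, has generator
\[
\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).
\]
It goes back to S.~Schumacher \cite{Schumacher} and T.~Brox \cite{Brox}, and it is the continuous counterpart of Sinai's walk. At time $t$ it is typically close to the bottom $m_{\log t}$ of a valley of $W$ of depth at least $\log t$; see \cite{Brox} and H.~Tanaka \cite{Tanaka}.

We write $L(t,x)$ for the jointly continuous occupation density of $X$ with respect to Lebesgue measure, and $L^*(t):=\sup_xL(t,x)$. The study of these processes began with Y.~Hu and Z.~Shi \cite{HuShi} and Z.~Shi \cite{Shi}. Let $(R(x),\ x\ge0)$ and $(R(-x),\ x\ge0)$ be independent three-dimensional Bessel processes started at $0$, and put
\[
U:=\int_\R e^{-R(x)}\ud x,\qquad \fR(x):=\frac{e^{-R(x)}}U,\qquad \fR^*:=\fR(0)=\frac1U .
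\]
P.~Andreoletti and R.~Diel \cite{AD} proved that, as $t\to\infty$,
\begin{equation}\label{AD}
\frac{L^*(t)}t\cvloi\fR^*,\qquad\qquad \frac{L(t,m_{\log t}+\cdot)}t\cvloi\fR ,
\end{equation}
the second convergence being for the locally uniform topology. The corresponding theorems for Sinai's walk are due to N.~Gantert, Y.~Peres and Z.~Shi \cite{GPS}. R.~Diel and G.~Voisin \cite{DV} extended \eqref{AD} to stable potentials, and R.~Diel \cite{Diel} found the orders of magnitude of the almost sure envelopes of $L^*(t)$.

These works give no speed for \eqref{AD}. Their method is to confine the diffusion to a valley after discarding some environments. In \cite{Diel}, for instance, the reduction to one valley costs a probability $O(\log\log t/\log t)$. We show here that the true error in the law of $L^*(t)/t$ is much smaller, and we determine how far into the tails the limit law remains accurate.

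\subsection{Preliminary definitions and results}
All statements are under the annealed probability $\Pp$, which averages over $W$ and $X$. We use the usual notation $J_n,I_n,K_n$ for Bessel functions, and $j_0$ is the first positive zero of $J_0$. Set
\[
I(s):=I_0(\sqrt{8s})=\sum_{n\ge0}\frac{(2s)^n}{n!^2}=\prod_{n\ge1}\Big(1+\frac s{s_n}\Big),\qquad s_1<s_2<\cdots.
\]
Here $s_1=j_0^2/8\approx0.72$, $s_2>3$ and $\sum1/s_n=2$. The variable $U/4$ is a sum of two independent hitting times of $1$ by a two-dimensional Bessel process started at $0$ (see \cite{AD}), so $\E e^{-sU}=I(s)^{-2}$.

We shall see that the formula
\begin{equation}\label{defp}
\int_0^\infty e^{-s\tau}p(\tau)\ud\tau=\frac1{8sI(s)^2}\iint_{0<y<v<1}\frac{I(sy)^2-I(sy)^{-2}}{I(sv)^2}\,\frac{\ud y\ud v}{yv}
\end{equation}
defines a smooth probability density $p$, positive on $(0,\infty)$. Let $V(x):=\max(8x,s_1/x)$. Our first result is the following.

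\begin{theorem}\label{thexp}
There are smooth integrable functions $f_0,f_1,f_2,\dots$ on $(0,\infty)$ such that, for all $N\ge0$ and $\theta\in[0,1)$, as $t\to\infty$,
\[
\sup_{F}\Big|\E F\Big(\frac{L^*(t)}t\Big)-\sum_{n=0}^N\frac1{(\log t)^n}\int_0^\infty F(x)f_n(x)\ud x\Big|=O\Big(\frac1{(\log t)^{N+1}}\Big),
\]
where the supremum is over Borel functions with $|F|\le e^{\theta V}$. The function $f_0$ is the density of $\fR^*$, and
\[
f_1=0,\qquad f_2(x)=16\,x^{-2}p'(1/x).
\]
In particular, for every $x>0$,
\[
d_{TV}\Big(\frac{L^*(t)}t,\fR^*\Big)\sim\frac{8\int_0^\infty|p'|}{(\log t)^2},\qquad
\Pp\Big(\frac{L^*(t)}t\ge x\Big)-\Pp(\fR^*\ge x)\sim\frac{16\,p(1/x)}{(\log t)^2}.
\]
\end{theorem}

The expansion covers all moments, positive and negative. The value $\theta=1$ must be excluded, since $\E e^{V(\fR^*)}=\infty$ by \eqref{tails} below.

One would rather expect a rate $1/\log t$, because heuristically this is the probability that two distant valleys share the time $t$. It is also the order of the probability that $R$ returns near $0$ after reaching the height $\log t$. The equality $f_1=0$ says that such effects cancel exactly.

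The cancellation also holds for the local time process. Define
\[
\sigma^*(a):=\inf\{t\ge0:\ L^*(t)\ge a\},\qquad m^*(t):=X\big(\sigma^*(L^*(t))\big).
\]
Then $L(t,m^*(t))=L^*(t)$, so $m^*(t)$ is a favorite point at time $t$.

\begin{theorem}\label{thprof}
For every $K>0$ there is a constant $C$ such that, for every $t\ge2$, the processes $L(t,\cdot)$ and $\fR$ can be coupled in such a way that
\[
\Pp\Big(\sup_{|x|\le K}\big|L(t,m^*(t)+x)-t\,\fR(x)\big|>2\Big)\le\frac C{(\log t)^2}.
\]
\end{theorem}

The order $(\log t)^{-2}$ is optimal, even if $2$ is replaced by any $o(t/(\log t)^2)$. This follows from Theorem \ref{thexp} by looking at $x=0$, as $f_0$ is bounded. Combined with the localization of favorite points near $m_{\log t}$, due to D.~Cheliotis \cite{Cheliotis}, Theorem \ref{thprof} gives back the second part of \eqref{AD}. We do not claim the same rate with the centering $m_{\log t}$, nor on the whole line.

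The sign of the correction in Theorem \ref{thexp} comes from an inequality which holds at all times.

\begin{theorem}\label{thdom}
For all $t,a>0$,
\[
\Pp(L^*(t)\ge a)\ge\Pp\Big(t\fR^*\ge\frac{a^2}{a+4}\Big).
\]
In particular $L^*(t)/t$ stochastically dominates its limit for every $t>0$.
\end{theorem}

We now turn to the tails. With $c_0:=1/(2J_1(j_0)^2)$, those of the limit are
\begin{equation}\label{tails}
\Pp(\fR^*\ge x)\underset{x\to\infty}\sim4\sqrt{2\pi x}\,e^{-8x},\qquad
\Pp(\fR^*<x)\underset{x\to0}\sim\frac{c_0}x\,e^{-s_1/x}.
\end{equation}
For $\lambda\in\mathbf C$, let $\psi=\psi_\lambda$ be the smooth solution on $[0,\infty)$ of
\begin{equation}\label{defpsi}
(z\psi')'=2\lambda\frac z{z+4}\,\psi,\qquad\psi(0)=1 .
\end{equation}
Let $\mu(a)$ be the least $\mu>0$ with $\psi_{-\mu}(a)=0$. We shall see that
\begin{equation}\label{mu}
0\le a\mu(a)-s_1=O(a^{-1}\log a),\qquad a\to\infty .
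\end{equation}
For $\lambda>0$ put $k=\sqrt{8\lambda}$ and $c(\lambda)=\lim_{z\to\infty}\psi_\lambda(z)/I(\lambda z)$, and define
\[
\Omega(\lambda):=\frac{e^{-4k}}{c(\lambda)K_0(2k)^2}\int_0^\infty\frac{K_0(k\sqrt{z+4})\,\psi_\lambda(z)}{z+4}\ud z,
\qquad
\Psi(\theta):=\frac{2(1-e^{-\theta})}\theta-e^{-\theta}.
\]
By Proposition \ref{large} below, $\Omega$ is positive and continuous, and tends to $1$ at $0$ and at $\infty$. The function $\Psi$ takes its values in $(0,1)$ on $(0,\infty)$, tends to $1$ at $0$, and is equivalent to $2/\theta$ at infinity.

\begin{theorem}\label{thtail}
As $a\to\infty$, uniformly in $t\in(0,\infty)$,
\begin{align}
\Pp(L^*(t)\ge a)&\sim\Omega\Big(\frac{8a}{t^2}\Big)\,\Pp\Big(t\fR^*\ge(\sqrt{a+4}-2)^2\Big),\label{up}\\
\Pp(L^*(t)<a)&\sim\Psi\Big(\frac{c_0t}{a\log a}\Big)\,\Pp\Big(t\fR^*<\frac{s_1}{\mu(a)}\Big).\label{low}
\end{align}
\end{theorem}

\begin{corollary}\label{window}
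Let $a=a(t)>0$ be arbitrary. As $t\to\infty$,
\[
\frac{\Pp(L^*(t)\ge a)}{\Pp(t\fR^*\ge a)}\to1\iff\frac a{t^2}\to0,\qquad\quad
\frac{\Pp(L^*(t)<a)}{\Pp(t\fR^*<a)}\to1\iff\frac{a\log t}t\to\infty .
\]
\end{corollary}

\subsection{Representation of the local time}
We use no decomposition into valleys, and we do not use \eqref{AD}. We compute the Laplace transform of $\sigma^*(a)$ from the Markov property of the local time in the space variable. For Brownian motion such a computation is due to A.~N.~Borodin \cite{Borodin}, and the disintegration \eqref{disint} below is the one used by C.~Leuridan \cite{Leuridan}. The idea of merging a Ray--Knight theorem and the environment into a single diffusion appears in Y.~Hu, Z.~Shi and M.~Yor \cite{HSY}. An exact annealed formula for the local time at the origin was given by S.~N.~Majumdar and A.~Comtet \cite{MC}.

Let $S(x):=\int_0^xe^{W}$. As in \cite{Brox}, $X=S^{-1}\circ B\circ T^{-1}$, where $B$ is a Brownian motion independent of $W$ and $T(t):=\int_0^te^{-2W(S^{-1}(B(v)))}\ud v$. If $L_B$ is the local time of $B$, then
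\begin{equation}\label{rep}
L(t,x)=e^{-W(x)}L_B(T^{-1}(t),S(x)).
\end{equation}

Let $Q$ be a squared Bessel process of dimension $\delta\in\{0,2\}$, independent of $W$. By It\^o's formula, $Z(x):=e^{-W(x)}Q(S(x))$, $x\ge0$, is a diffusion with generator $\frac12z(z+4)f''+(\frac z2+\delta)f'$, that is,
\[
\frac z2\big((z+4)f'\big)'\quad\text{if }\delta=0,\qquad\qquad\frac{z+4}2\big(zf'\big)'\quad\text{if }\delta=2 .
\]
We say that $Z$ is \emph{of type $\delta$}. It is a branching diffusion in random environment \cite{BH}, with immigration if $\delta=2$. Type $0$ is absorbed at $0$ in finite time, while $0$ is an entrance boundary for type $2$. On $(0,\infty)$ the two types are symmetric with respect to
\[
m_0(\mathrm dz):=\frac{\mathrm dz}z,\qquad m_2(\mathrm dz):=\frac{\mathrm dz}{z+4}.
\]

\begin{lemma}\label{RK}
Let $\sigma(r,b):=\inf\{t:L(t,b)\ge r\}$. For $r,b>0$, the processes $(L(\sigma(r,b),b+x))_{x\ge0}$ and $(L(\sigma(r,b),b-x))_{x\ge0}$ are independent under $\Pp$ and start from $r$. The first is of type $0$. The second is of type $2$ on $[0,b]$ and of type $0$ afterwards. Moreover, for every nonnegative measurable process $F$,
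\begin{equation}\label{disint}
\int_0^\infty e^{-\lambda t}F(t)\ud t=\int_\R\ud b\int_0^\infty\ud r\,F(\sigma(r,b))\exp\Big(-\lambda\int_\R L(\sigma(r,b),x)\ud x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $W$ and cut the path of $B$ when it hits $S(b)$. Apply the two Ray--Knight theorems and the additivity of squared Bessel processes \cite[Chapter XI]{RY}. Read from the level $S(b)$, the local times of $B$ at time $T^{-1}(\sigma(r,b))$ form two independent squared Bessel processes started at $re^{W(b)}$. Their dimension is $2$ between $S(b)$ and $0$, and $0$ elsewhere. Now use \eqref{rep}, scaling by $e^{W(b)}$, and the fact that $W(b\pm\cdot)-W(b)$ are independent Brownian motions. Formula \eqref{disint} follows from $t=\int L(t,b)\ud b$ by the change of variable $r=L(t,b)$.
\end{proof}

Section \ref{S2} computes the Laplace transform of $\sigma^*(a)$ and studies it for large $a$. In Section \ref{S3} we deduce Theorems \ref{thdom} and \ref{thtail} first, and then Theorems \ref{thexp} and \ref{thprof}. The constants $c,C>0$ may change from line to line.

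\section{Asymptotics for the inverse of the maximum local time}\label{S2}

The following notation is kept until the end. For $a>0$, $z\in[0,a]$ and $\lambda\in\mathbf C$,
\[
A:=a+4,\qquad\eps:=\frac4A,\qquad\Lambda:=\log\frac A4,\qquad s:=\lambda A,\qquad y:=\frac{z+4}A\in[\eps,1].
\]
In the same way $y'$ and $y_\pm$ correspond to $z'$ and $z_\pm$. Let $\Hh:=\{s:\re s\ge-1/4\}$.

Let $w$ and $\xi$ be the solutions of $((z+4)f')'=2\lambda f$ such that
\[
w(a)=0,\quad Aw'(a)=-1,\qquad\qquad\xi(0)=1,\quad\xi'(0)=0,
\]
and put $u:=w/w(0)$ and $\chi:=\psi/\psi(a)$. Since $z\mapsto I(sy)$ solves the same equation as $w$, we have for $s\in\Hh$
\begin{equation}\label{wh}
w(z)=I(s)h(y),\qquad h(y):=I(sy)G(y),\qquad G(y):=\int_y^1\frac{\ud v}{vI(sv)^2}.
\end{equation}
Finally $D:=G(\eps)$, so that $w(0)=I(s)I(s\eps)D$.

\subsection{The Laplace transform of $\sigma^*(a)$}

\begin{proposition}\label{exact}
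For $a,\lambda>0$,
\begin{equation}\label{phi}
\varphi(\lambda):=\E e^{-\lambda\sigma^*(a)}=\frac2{w(0)}\int_0^a\frac{u(z)\chi(z)}{z+4}\ud z=\frac2{w(0)^2\psi(a)}\int_0^a\frac{w(z)\psi(z)}{z+4}\ud z .
\end{equation}
\end{proposition}

\begin{proof}
Kill the process of type $\delta$ at rate $\lambda Z$, and also when it leaves $(0,a)$. By the usual formulas for one-dimensional diffusions \cite[Chapter II]{BS}, its potential operator is $\cR_\delta f(z)=2\int_0^ag_\delta(z,z')f(z')\,m_\delta(\mathrm dz')$, where
\begin{equation}\label{green}
g_0(z,z')=\int_0^{z\wedge z'}\frac{u(z)u(z')}{u(v)^2}\frac{\ud v}{v+4},\qquad
g_2(z,z')=\int_{z\vee z'}^a\frac{\psi(z)\psi(z')}{\psi(v)^2}\frac{\ud v}v .
\end{equation}
For $Z$ of type $0$ started at $z$, optional stopping gives $\E[e^{-\lambda\int_0^\infty Z};\ \sup Z<a]=u(z)$. Put
\[
u_1:=\cR_2u,\qquad u_2:=\cR_2\big((z+4)u\big).
\]
Apply Lemma \ref{RK} to $F(t)=\mathbf 1_{\{L^*(t)<a\}}=\mathbf 1_{\{t<\sigma^*(a)\}}$. The two signs of $b$ contribute equally, and $\cR_2$ is symmetric. Hence
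\begin{equation}\label{uu}
\frac{1-\varphi(\lambda)}\lambda=2\int_0^au(r)u_1(r)\ud r=2\int_0^a\frac{u(z)u_2(z)}{z+4}\ud z .
\end{equation}

The function $u_2$ is the bounded solution of $2\lambda\frac z{z+4}f-(zf')'=2u$ which vanishes at $a$. Now $f=(z+4)u'$ satisfies $f'=2\lambda u$, hence $2\lambda\frac z{z+4}f-(zf')'=-2\lambda u$. Also $f(a)=-1/w(0)$. Therefore
\begin{equation}\label{u2}
u_2(z)=-\frac1\lambda\Big((z+4)u'(z)+\frac{\chi(z)}{w(0)}\Big)=2\int_z^au(v)\ud v+\frac{1-\chi(z)}{\lambda w(0)} .
\end{equation}
Insert the first expression in \eqref{uu} and use $-2\int_0^auu'=1$.
\end{proof}

To exploit \eqref{phi} we use eigenvalue products, as J.~T.~Kent \cite{Kent} does for hitting times. As functions of $\lambda$, the quantities $\psi(z)$, $\xi(z)$ and $w(z)$ are entire of order at most $1/2$. Sturm--Liouville theory and Hadamard's theorem give
\[
\psi(z)=\prod_n\Big(1+\frac\lambda{\mu_n(z)}\Big),\quad\xi(z)=\prod_n\Big(1+\frac\lambda{\tilde\mu_n(z)}\Big),\quad w(z)=\log\frac1y\ \prod_n\Big(1+\frac\lambda{\nu_n(z)}\Big).
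\]
Here $\mu_n(z)$, $\tilde\mu_n(z)$ and $\nu_n(z)$ are the successive min--max values of
\[
\frac{\int_0^zvf'^2}{2\int_0^z\frac v{v+4}f^2},\qquad\frac{\int_0^z(v+4)f'^2}{2\int_0^zf^2},\qquad\frac{\int_z^a(v+4)f'^2}{2\int_z^af^2},
\]
with $f(z)=0$ in all three cases, and also $f(a)=0$ in the last. They decrease when the interval grows. The min--max values of $\int_0^avf'^2/(2\int_0^af^2)$, with $f(a)=0$, are $s_n/a$. Since $Av/a\le v+4\le A$ on $[0,a]$, we obtain
\begin{equation}\label{eig}
\mu_n(a)\ge\frac{s_n}a,\qquad\frac{s_nA}{a^2}\le\tilde\mu_n(a)\le\nu_n(0)\le\frac{\pi^2n^2A}{2a^2}.
\end{equation}
As $\mu(a)=\mu_1(a)$, this proves the lower bound in \eqref{mu}. The test function $f(v)=I(-s_1v/a)$ gives the upper bound.

\begin{lemma}\label{bounds}
\begin{itemize}
\item[(i)] Let $0\le z<z'\le a$ and $0\le v\le v'\le1$. As functions of $\lambda$,
\[
\frac{\psi(z)}{\psi(z')},\qquad\frac{\xi(z)}{\xi(z')},\qquad\frac{w(z')}{w(z)},\qquad\frac\Lambda{w(0)},\qquad\frac{I(sv)}{I(sv')}
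\]
are Laplace transforms of positive measures of mass at most $1$. Their moduli are at most $2$ for $s\in\Hh$. In particular \eqref{phi} holds for $s\in\Hh$.
\item[(ii)] For $s\in\Hh$, $1\le z\le a$ and $n\ge0$, we have $|I'(s)/I(s)|\le4$ and
\[
\frac1{|I(s)|}+\frac\Lambda{|w(0)|}\le\frac{C_n}{(1+|s|)^n},\qquad|u(z)|\le\frac{C_n}{(1+|s|y)^n}.
\]
\item[(iii)] Let $\mathcal D:=A\,\partial/\partial a$, at fixed $\lambda$ and $z$. For $s\in\Hh$, $a\ge1$ and $j=0,1,2$, we have $|\mathcal D^j\varphi|\le C_n(1+|s|)^{-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Up to a constant in $[0,1]$, each function is a product over $n$ of factors
\begin{equation}\label{factor}
\frac{1+\lambda/\gamma_n'}{1+\lambda/\gamma_n}=\frac{\gamma_n}{\gamma_n'}+\Big(1-\frac{\gamma_n}{\gamma_n'}\Big)\frac1{1+\lambda/\gamma_n},\qquad\frac{s_n}A\le\gamma_n\le\gamma_n'\le\infty .
\end{equation}
Such a factor is the transform of a probability, and its modulus is at most $\max(1,|1+\lambda/\gamma_n|^{-1})$. On $\Hh$ the product is therefore bounded by $\prod(1-\frac1{4s_n})^{-1}\le2$.

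(ii) We have $|I'/I|\le\sum|s+s_n|^{-1}\le4$. The next bound follows from \eqref{eig} by isolating the first $n$ factors of each product. For the last one, let $\bar w$ be the solution of the equation of $w$ with $\bar w(0)=0$ and $4\bar w'(0)=1$. Then $u(z)=g_0(z,z)/\bar w(z)$, and $|g_0(z,z)|\le4\log(1+z/4)$ by (i). By constancy of the Wronskian, $\bar w(z)$ is the number $w(0)$ computed with $z$ in place of $a$. So the previous bound applies to it, with $sy$ in place of $s$.

(iii) From \eqref{wh},
\[
\mathcal Dw(z)=s\frac{I'(s)}{I(s)}w(z)+\frac{I(sy)}{I(s)},\qquad\mathcal D^2w(z)=2sw(z).
\]
Thus $|\mathcal D^jw(z)|\le C(1+|s|)|w(0)|$. Integrating \eqref{defpsi} and using (i) gives $|\mathcal D^j\psi(a)|\le C(1+|s|)|\psi(a)|$. When the last integral in \eqref{phi} is differentiated, no boundary term appears the first time, and the term $\psi(a)$ appears the second time. Hence $|\mathcal D^j\varphi|\le C(1+|s|)^2\Lambda/|w(0)|$, and (ii) concludes.
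\end{proof}

\subsection{Asymptotic behavior for $\lambda$ of order $1/a$}
For $s\in\Hh$ define
\[
\alpha(s):=\int_0^1\big(I(sv)^{-2}-1\big)\frac{\ud v}v,\qquad
\beta_\eps(s):=2\int_\eps^1\big(1-I(sy)^{-4}\big)I(sy)^2G(y)\frac{\ud y}y,
\]
and $\beta:=\beta_0$. Lemma \ref{bounds} gives $|1-I(sv)^{-j}|\le C_j\min(1,|s|v)$ and $|I(sy)^2G(y)|\le4\log(1/y)$. Consequently
\begin{equation}\label{ab}
|\alpha(s)|\le C\log(1+|s|),\qquad|\beta_\eps(s)|+|\beta(s)|\le C|s|,\qquad G(y)=\log\frac1y+\alpha(s)-\alpha(sy).
\end{equation}

The right side of \eqref{defp} equals $\beta(s)/(16sI(s)^2)$. The function $\beta(s)/(16s)$ is the average of
\[
\frac{1-I(sy)^{-4}}{8sy}\cdot\frac{I(sy)^2}{I(sv)^2}
\]
under the probability $\mathrm dy\ud v/v$ on $\{0<y<v<1\}$. Each of these functions is the transform of a probability with mean $O(v)$. So $p$ is the density of the sum of $U$ and an independent nonnegative variable with $0$ in its support. The variable $U$, an infinite convergent sum of independent exponential variables, has a smooth density which is positive on $(0,\infty)$. The same is then true of $p$.

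\begin{proposition}\label{bulk}
As $a\to\infty$, uniformly for $s\in\Hh$ with $|s|\le\Lambda$ and for $z\in[0,a]$,
\begin{gather}
\psi(z)=I(sy)\big(1+O(\Lambda^3/a)\big),\qquad D=\Lambda+\alpha(s)+O(\Lambda/a)\sim\Lambda,\label{psiI}\\
\varphi(\lambda)=\frac1{I(s)^2}\Big(1+\frac{\beta(s)}{(\Lambda+\alpha(s))^2}\Big)+O(\Lambda^3/a).\label{phibulk}
\end{gather}
In particular $\sigma^*(a)/a\cvloi U$.
\end{proposition}

\begin{proof}
The function $z\mapsto I(\lambda z)$ solves $(zf')'=2\lambda f$. Taking its Wronskian with $\psi$ gives
\begin{equation}\label{wron}
\frac{d}{dz}\log\frac{I(\lambda z)}{\psi(z)}=\frac{8\lambda}z\int_0^z\frac{\psi(v)I(\lambda v)}{\psi(z)I(\lambda z)}\frac{\ud v}{v+4}.
\end{equation}
The right side has modulus at most $32|\lambda|z^{-1}\log(1+z/4)$, whose integral over $[0,a]$ is $O(|\lambda|\Lambda^2)$. Also $|\log(I(sy)/I(\lambda z))|\le16|\lambda|$. Together with \eqref{ab}, this proves \eqref{psiI}.

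Let $\varphi^\circ$ be the right side of \eqref{phi} with $\psi(z)$ replaced by $I(sy)$ for all $z\le a$. By \eqref{psiI} and Lemma \ref{bounds}(i), $\varphi-\varphi^\circ=O(\Lambda^3/a)$. Now
\[
D^2=-2\int_\eps^1GG'=2\int_\eps^1I(sy)^{-2}G(y)\frac{\ud y}y .
\]
It follows that
\begin{equation}\label{key}
2\int_\eps^1I(sy)h(y)\frac{\ud y}y=D^2+\beta_\eps(s),\qquad\text{and so}\qquad
\varphi^\circ=\frac{1+\beta_\eps(s)/D^2}{I(s)^2I(s\eps)^2}.
\end{equation}
This identity is the reason why there is no term of order $1/\Lambda$. Since $\beta-\beta_\eps=O(\Lambda^2/a)$ and $I(s\eps)=1+O(\Lambda/a)$, we get \eqref{phibulk}.
\end{proof}

\subsection{Asymptotic behavior when $\lambda a$ is large}
Here $\lambda>0$. We write $k=\sqrt{8\lambda}$, $\rho=\sqrt{z+4}$ and $\tilde a:=(\sqrt A-2)^2$.

\begin{proposition}\label{large}
Set $\Omega(0)=\Omega(\infty)=1$. If $a\to\infty$, $\lambda a\to\infty$ and $\lambda\to\lambda_0\in[0,\infty]$, then
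\[
\varphi(\lambda)\,I(\lambda\tilde a)^2\longrightarrow\Omega(\lambda_0).
\]
The function $\Omega$ is finite, positive and continuous on $[0,\infty]$.
\end{proposition}

\begin{proof}
We use the equivalents $I_0(x)\sim e^x/\sqrt{2\pi x}$ and $K_0(x)\sim e^{-x}\sqrt{\pi/(2x)}$ at infinity. Up to a constant, they are upper bounds on all of $(0,\infty)$. The first one also gives
\begin{equation}\label{bes}
I_0(x)\int_x^\infty\frac{\ud v}{vI_0(v)}\le C\min(x^{-1},x^{-1/2}),\qquad x>0.
\end{equation}
In \eqref{wron}, bound $\psi(v)/\psi(z)$ by $1$ and integrate over $z>0$. By \eqref{bes}, the result is at most $C\lambda\int_0^\infty(\lambda v)^{-1/2}(v+4)^{-1}\ud v$. Hence
\begin{equation}\label{psireal}
e^{-C\sqrt\lambda}\le\psi(z)/I(\lambda z)\le1,\qquad z\ge0 .
\end{equation}
As $I(\lambda v)/I(\lambda z)$ decreases in $\lambda$, dominated convergence shows moreover that $c(\lambda_0)$ exists for $0<\lambda_0<\infty$, and that $\psi_\lambda(a)/I(\lambda a)\to c(\lambda_0)>0$.

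\emph{Case $\lambda_0=0$.} By \eqref{psireal} and $0\le I_0'/I_0\le1$, we have $\psi(z)/I(sy)\to1$ uniformly in $z$, and $I(\lambda\tilde a)\sim I(s)$. In particular $\varphi\sim\varphi^\circ$. In \eqref{key}, we have $I(s\eps)\to1$ and $D=\int_{4\lambda}^sv^{-1}I(v)^{-2}\ud v\to\infty$. By \eqref{bes},
\[
0\le\beta_\eps(s)\le C\int_0^\infty\min(1,v)\,v^{-3/2}\ud v<\infty .
\]
So the limit is $1$.

\emph{Case $0<\lambda_0<\infty$.} Since $(K_0/I_0)'(x)=-1/(xI_0(x)^2)$, formula \eqref{wh} reads
\[
w(z)=2I(s)K_0(k\rho)\vartheta(z),\qquad\vartheta(z):=1-\frac{(K_0/I_0)(k\sqrt A)}{(K_0/I_0)(k\rho)}\in[0,1].
\]
Whenever $\lambda_0>0$, we have $\vartheta(z)\to1$ for each fixed $z$. By \eqref{phi},
\begin{equation}\label{phiK}
\varphi(\lambda)\sim\frac1{I(s)\psi(a)K_0(2k)^2}\int_0^a\frac{K_0(k\rho)\psi(z)\vartheta(z)}{z+4}\ud z .
\end{equation}
The integrand is $O((z+4)^{-3/2})$ by \eqref{psireal}. Dominated convergence applies, and we conclude because $I(\lambda a)\sim I(s)\sim e^{2k}I(\lambda\tilde a)$.

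\emph{Case $\lambda_0=\infty$.} Take $r=\rho-2$ as the variable, and let $d(r):=\sqrt{(r+4)/(r+2)}$. Equation \eqref{defpsi} becomes $(rd^2\psi')'=k^2rd^2\psi$. So $\phi:=d\,\psi$ satisfies
\[
(r\phi')'=(k^2r+\ell(r))\phi,\qquad \ell:=(rd')'/d=O((1+r)^{-2}).
\]
As in \eqref{wron}, the derivative of $\log(\phi(r)/I_0(kr))$ is
\[
\frac1r\int_0^r\ell(v)\frac{\phi(v)I_0(kv)}{\phi(r)I_0(kr)}\ud v .
\]
Here $\phi(v)\le\sqrt2\,\phi(r)$. By \eqref{bes}, the modulus of this derivative has integral $O(k^{-1/2})$ over $(0,\infty)$. Therefore $\psi(z)\sim\sqrt2\,I_0(kr)/d(r)$ uniformly in $z$. In particular $\psi(a)\sim\sqrt2\,I(\lambda\tilde a)$. By dominated convergence, the integral in \eqref{phiK} is equivalent to
\[
\frac{\sqrt2\,e^{-2k}}k\int_2^\infty\frac{\ud\rho}{\rho\sqrt{\rho^2-4}}=\frac{\sqrt2\,\pi e^{-2k}}{4k}.
\]
Since $K_0(2k)^2\sim\pi e^{-4k}/(4k)$ and $I(s)\sim e^{2k}I(\lambda\tilde a)$, the limit is $1$.

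The convergence holds along all admissible sequences $(a,\lambda)$, so a diagonal argument shows that $\Omega$ is continuous on $[0,\infty]$.
\end{proof}

\section{Proof of the main results}\label{S3}

\subsection{Proof of Theorem \ref{thdom}}
We show that $(\varphi(\lambda)-\xi(a)^{-2})/\lambda$ is completely monotone in $\lambda$. This property is preserved by products and by positive mixtures.

Let $\Delta:=\chi-\xi/\xi(a)$. By \eqref{defpsi},
\[
2\lambda\Delta-((z+4)\Delta')'=\frac{4\chi'(z)}z=\frac{8\lambda}{z^2}\int_0^z\frac{v\chi(v)}{v+4}\ud v,\qquad\Delta'(0)=\Delta(a)=0 .
\]
The Green function of this boundary problem is $\xi(z)\xi(z')\Gamma(z\vee z')$, where $\Gamma(z):=\int_z^a(v+4)^{-1}\xi(v)^{-2}\ud v$. It is completely monotone by Lemma \ref{bounds}(i). Hence so is $\Delta(z)/\lambda$.

Next, $w(z)=\xi(a)\xi(z)\Gamma(z)$ and $\Gamma(0)^2=2\int_0^a\xi^{-2}\Gamma\,(z+4)^{-1}\ud z$. Substituting $\chi=\xi/\xi(a)+\Delta$ in \eqref{phi} yields
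\[
\frac{\varphi(\lambda)-\xi(a)^{-2}}\lambda=\frac2{w(0)^2}\int_0^a\frac{1-\xi^{-4}}\lambda\,\xi^2\Gamma\,\frac{\ud z}{z+4}+\frac2{w(0)}\int_0^au\,\frac\Delta\lambda\,\frac{\ud z}{z+4}.
\]
The factors $1/w(0)$, $(1-\xi^{-4})/\lambda$, $\xi^2\Gamma$, $u$ and $\Delta/\lambda$ are all completely monotone, which proves our claim.

Let $\Sigma$ be a random variable with Laplace transform $\xi(a)^{-2}$. The left side above is the transform of $t\mapsto\Pp(\sigma^*(a)\le t)-\Pp(\Sigma\le t)$, so this function is nonnegative. Now $\Sigma$ is a sum of independent exponential variables with rates $\tilde\mu_n(a)$, each taken twice. By \eqref{eig} it is stochastically smaller than $a^2U/A$. The theorem follows.\hfill$\square$

\subsection{Proof of Theorem \ref{thtail} and Corollary \ref{window}}
It is enough to argue along sequences $(a,t)$ such that $a\to\infty$, and such that $t/a$ and $a/t^2$ have limits in $[0,\infty]$. The convergence $\sigma^*(a)/a\cvloi U$ gives \eqref{up} when $a/t$ is bounded, and \eqref{low} when $t/a$ is bounded. Two cases remain.

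\emph{We begin with the upper tail}, when $x:=\tilde a/t\to\infty$. We use exponential tilting, as in \cite{BR}. Let $\lambda_*:=8x^2/\tilde a=8\tilde a/t^2$. Let $\Pp_*$ have density $e^{-\lambda_*\sigma^*(a)}/\varphi(\lambda_*)$ with respect to $\Pp$, and put
\[
Y:=4x^{3/2}\big(\sigma^*(a)-t\big)/\tilde a .
\]
For fixed real $\theta$ we have $\sqrt{8(8x^2+4\theta x^{3/2})}=8x+2\theta\sqrt x-\theta^2/4+o(1)$. So Proposition \ref{large} gives
\[
\E_*e^{-\theta Y}=e^{4\theta\sqrt x}\,\frac{\varphi(\lambda_*+4\theta x^{3/2}/\tilde a)}{\varphi(\lambda_*)}\longrightarrow e^{\theta^2/2},
\]
and $Y$ is asymptotically standard normal under $\Pp_*$.

By \eqref{phi} and Lemma \ref{bounds}(i), $\varphi$ is the product of $\Lambda/w(0)$ and of the transform of a probability. Under $\Pp_*$, the law of $\sigma^*(a)/\tilde a$ thus has among its convolution factors the exponential laws of rates $8x^2+\tilde a\nu_n(0)$. These rates are at most $Cx^2$ for $n\le x$, by \eqref{eig}. For $x\ge2$ it follows that
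\[
|\E_*e^{i\theta Y}|\le(1+c\theta^2/x)^{-\lfloor x\rfloor/2}\le(1+c\theta^2/4)^{-1}.
\]
By Fourier inversion, the density of $Y$ converges uniformly to the normal density. Therefore
\[
\Pp(L^*(t)\ge a)=\varphi(\lambda_*)e^{8x}\,\E_*\big[e^{2\sqrt xY};\,Y\le0\big]\sim\frac{\varphi(\lambda_*)e^{8x}}{2\sqrt{2\pi x}}\sim\Omega(\lambda_*)\,4\sqrt{2\pi x}\,e^{-8x}.
\]
The same computation with $U$ in place of $\sigma^*(a)/\tilde a$ gives the first part of \eqref{tails}. As $\Omega(\lambda_*)\sim\Omega(8a/t^2)$, this proves \eqref{up}.

\emph{We continue with the lower tail}, when $\tau:=t/A\to\infty$. Lemma \ref{bounds} justifies the inversion formula
\begin{equation}\label{inv}
\Pp(L^*(t)<a)=-\frac1{2\pi i}\int_{\re s=-1/4}e^{s\tau}\varphi(s/A)\frac{\ud s}s .
\end{equation}
We first locate the poles in the disk $|s|\le3$. We have
\[
\psi(z)=1+2\lambda\int_0^z\log(z/v)\frac v{v+4}\psi(v)\ud v ,
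\]
and $I(\lambda z)$ satisfies the same equation without the factor $v/(v+4)$. Iterating gives $\psi(z)=I(sy)+O(\Lambda^2/a)$, uniformly in the disk and in $z\le a$. The classical series for $K_0$ shows that $M:=\alpha I$ is entire, with $M(0)=0$. By \eqref{wh} and \eqref{ab},
\[
w(z)=I(s)I(sy)\log(1/y)+M(s)I(sy)-I(s)M(sy).
\]
Hence, up to errors $O(\Lambda^{-2})$ which are uniform in the disk,
\[
\psi(a)\approx I(s),\qquad\frac{w(0)}\Lambda\approx I(s)+\frac{M(s)}\Lambda,\qquad\frac2{\Lambda^2}\int_0^a\frac{w\psi}{z+4}\ud z\approx I(s)+\frac{2M(s)}\Lambda .
\]
The identity $s\alpha'=I^{-2}-1$ gives $s_1M(-s_1)I'(-s_1)=1$. Also $I'(-s_1)=4J_1(j_0)/j_0$, so $(M/I')(-s_1)=c_0$. By Rouch\'e's theorem, for large $a$ each of the three functions above has exactly one zero in the disk. These zeros $-\zeta_1,-\zeta_2,-\zeta_3$ are real, and
\[
\zeta_j=s_1+(j-1)\frac{c_0}\Lambda+O(\Lambda^{-2}),\qquad\zeta_1=A\mu(a).
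\]
By \eqref{phi}, in a fixed neighborhood of $-s_1$,
\[
-\frac{\varphi(s/A)}s=\frac{\Xi(s)(s+\zeta_3)}{(s+\zeta_1)(s+\zeta_2)^2}=\Xi(s)\Big(\frac1{(s+\zeta_2)^2}+\frac{\zeta_3-\zeta_1}{(s+\zeta_1)(s+\zeta_2)^2}\Big).
\]
Here $\Xi$ is analytic and converges uniformly to $-(s+s_1)^2/(sI(s)^2)$, whose value at $-s_1$ is $c_0$.

For $n\ge2$, both $A\mu_n(a)$ and $A\nu_n(0)$ are at least $s_n>3$. So \eqref{factor} shows that $|u|+|\chi|\le C$ and $|\Lambda/w(0)|\le C/(1+|s|)$ when $\re s\ge-2$ and $|s+s_1|\ge1$. We may thus move the line in \eqref{inv} to $\re s=-2$, where the integral is $O(e^{-2\tau})$. With $F(s):=\Xi(s)e^{s\tau}$, the residues add up to
\[
F'(-\zeta_2)+(\zeta_3-\zeta_1)\int_0^1vF''\big(-\zeta_1-v(\zeta_2-\zeta_1)\big)\ud v .
\]
On $[-\zeta_2,-\zeta_1]$ we have $F^{(j)}(s)\sim c_0\tau^je^{s\tau}$ uniformly, for $j=1,2$. With $\theta:=(\zeta_2-\zeta_1)\tau$, the last sum is therefore equivalent to
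\[
c_0\tau e^{-\zeta_1\tau}\Big(e^{-\theta}+2\theta\int_0^1ve^{-v\theta}\ud v\Big)=c_0\tau e^{-\mu(a)t}\,\Psi(\theta),
\]
which is much larger than $e^{-2\tau}$. The same shift of the line for $I(s)^{-2}$ gives the second part of \eqref{tails}. Finally $\theta\sim c_0t/(a\log a)$, and $\Psi$ preserves equivalence. This proves \eqref{low}.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{window}]
We argue along subsequences. If $a/t$ is bounded, the first ratio tends to $1$ by the convergence in law. If $a/t\to\infty$, then \eqref{tails}, \eqref{up} and $a-\tilde a=4\sqrt a+O(1)$ show that it is equivalent to $e^{4k}\Omega(\lambda)$, with $\lambda=8a/t^2$ and $k=\sqrt{8\lambda}$. This tends to $1$ if $\lambda\to0$. On the other hand,
\[
\xi(z)=2k\big(K_1(2k)I_0(k\rho)+I_1(2k)K_0(k\rho)\big),
\]
and we proved above that $\varphi\ge\xi(a)^{-2}$. Letting $a\to\infty$ at fixed $\lambda$ gives $e^{4k}\Omega(\lambda)\ge(2kK_1(2k))^{-2}$. As $xK_1(x)$ decreases strictly from $1$, the condition $\lambda\to0$ is necessary.

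If $a\log t/t\to\infty$, the second ratio tends to $1$ by \eqref{tails}, \eqref{mu} and \eqref{low}. If $a=O(t/\log t)$ and $a\to\infty$, the argument of $\Psi$ in \eqref{low} stays away from $0$, and $s_1/\mu(a)\le a$. So the upper limit of the ratio is less than $1$. If $a$ is bounded, the ratio tends to $0$ by Theorem \ref{thdom} and \eqref{tails}.
\end{proof}

\subsection{Proof of Theorem \ref{thexp}}
\emph{Distribution functions.} Put $\Phi_0(\tau):=\Pp(U>\tau)$, $\Phi_1:=0$ and
\[
\Phi_n(\tau):=-\frac{n-1}{2\pi i}\int_{\re s=-1/4}e^{s\tau}\,\frac{\beta(s)(-\alpha(s))^{n-2}}{sI(s)^2}\ud s,\qquad n\ge2 .
\]
Thus $\Phi_2=-16p$. By \eqref{ab} and Lemma \ref{bounds}(ii), these functions are smooth on $\R$, and they and their derivatives are $O(e^{-\tau/4})$. Moving the line to the right shows that $\Phi_n=0$ on $(-\infty,0]$ for $n\ge2$.

In \eqref{inv}, the part $|s|>\Lambda$ is smaller than any power of $1/\Lambda$, by Lemma \ref{bounds}(iii). On the rest of the line use \eqref{phibulk}, and expand $(\Lambda+\alpha)^{-2}$ in powers of $\alpha/\Lambda$. Uniformly in $t>0$, we get
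\[
\Pp(L^*(t)<a)=\sum_{n=0}^N\Lambda^{-n}\Phi_n(t/A)+O(\Lambda^{-N-1}).
\]
Take $a=xt$ with $x\ge t^{-1/4}$ and $t$ large. Then
\[
t/A=1/x+O(t^{-1/2}),\qquad\Lambda=\log t+\log(x/4)+O(t^{-3/4})\ge\tfrac12\log t .
\]
For $n\ge2$, the function $\Phi_n(1/x)$ times any power of $\log x$ is bounded. We may therefore expand $\Lambda^{-n}$ in powers of $1/\log t$, uniformly in $x\ge t^{-1/4}$:
\begin{equation}\label{kol}
\Pp(L^*(t)<xt)=\sum_{n=0}^N\frac{F_n(x)}{(\log t)^n}+O\Big(\frac1{(\log t)^{N+1}}\Big).
\end{equation}
Here $F_0(x)=\Phi_0(1/x)$, $F_1=0$ and
\[
F_n(x)=\sum_{j=2}^n\binom{-j}{n-j}\big(\log(x/4)\big)^{n-j}\,\Phi_j(1/x),\qquad n\ge2 .
\]
Define $f_n:=F_n'$. These functions decay faster than any power at $0$ and at $\infty$, and $f_0,f_1,f_2$ are as stated.

\emph{Total variation.} Write \eqref{inv} as an integral in $\lambda$ along a vertical line which is locally independent of $a$. Lemma \ref{bounds}(iii) allows us to differentiate twice in $a$. It shows that the remainder in \eqref{kol}, as a function of $\log x$, has a second derivative which is bounded uniformly in $t$. Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ on a half-line shows that its first derivative is $O((\log t)^{-(N+1)/2})$.

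Let $\Delta_N$ be the law of $L^*(t)/t$ minus $\sum_{n\le N}(\log t)^{-n}f_n(x)\ud x$. We have just shown that $|\Delta_N|$ gives mass $O((\log t)^{1-(N+1)/2})$ to $[t^{-1/4},t]$. By \eqref{kol} and the decay of the $f_n$, its mass outside this interval is smaller than any power of $1/\log t$. Apply these bounds with $2N+3$ in place of $N$ and drop the extra terms. This proves the theorem for $\theta=0$.

\emph{Weights.} Fix $\theta'<1$. Theorems \ref{thdom} and \ref{thtail} and \eqref{tails} give
\[
\Pp\big(V(L^*(t)/t)>r\big)\le Ce^{-\theta'r}\qquad\text{for all }r>0\text{ and all large }t .
\]
Let $E\subset\{V>r\}$ be a Borel set. By the case $\theta=0$, the polynomial $\sum_{n\le N}v^n\int_Ef_n$ is bounded in modulus by $C(e^{-\theta'r}+v^{N+1})$ for small $v>0$. It is thus $O(e^{-\theta'r})$ on $[0,ce^{-\theta'r/(N+1)}]$. Equivalence of norms on polynomials of degree at most $N$ gives
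\[
\Big|\int_Ef_n\Big|\le C\exp\Big(-\theta'r\Big(1-\frac n{N+1}\Big)\Big).
\]
As $\theta'$ and $N$ are arbitrary, $\int e^{\theta V}|f_n|<\infty$ for all $n$ and all $\theta<1$. So $\int e^{\theta V}\ud|\Delta_N|$ stays bounded as $t\to\infty$, for all $N$ and all $\theta<1$. For $\theta<\theta'<1$, H\"older's inequality now gives
\[
\int e^{\theta V}\ud|\Delta_N|\le\Big(\int e^{\theta'V}\ud|\Delta_N|\Big)^{\theta/\theta'}\Big(\int\ud|\Delta_N|\Big)^{1-\theta/\theta'}=O\big((\log t)^{-(N+1)(1-\theta/\theta')}\big).
\]
Once more we apply this with a larger $N$ and drop the extra terms.\hfill$\square$

\subsection{Proof of Theorem \ref{thprof}}
We look at the local time through a window of length $H:=2K+1$. Lemma \ref{dec} gives the exact weight of a profile in the window, and Lemma \ref{ker} shows that this weight has no term of order $1/\Lambda$.

Let $\cC$ be the set of positive continuous functions on $[0,H]$ which attain their maximum at a single point, lying in $[K,K+1]$. For $f\in\cC$, let $\Pi f$ be $f$ recentered at this point and restricted to $[-K,K]$. The notation of Section \ref{S2} is now used with
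\[
a=\max f,\qquad z_-=f(0),\qquad z_+=f(H),\qquad\text{and we put }\|f\|:=\int_0^Hf .
\]
Define a measure on $\cC$ by
\[
\Nn_t(\mathrm df):=\int_{\R\setminus[-H,0]}\Pp\Big(X(t)>0,\ L(t,x+\cdot)|_{[0,H]}\in\mathrm df,\ L(t,\cdot)<\max f\text{ off }[x,x+H]\Big)\ud x .
\]
Its image $\check\Nn_t$ under $f\mapsto f(H-\cdot)$ is the analogous measure with $X(t)<0$. For a given path, only the points $x\in[m^*(t)-K-1,m^*(t)-K]$ can contribute. Hence
\begin{equation}\label{minor}
\text{the law of }L(t,m^*(t)+\cdot)|_{[-K,K]}\text{ is at least the image of }\Nn_t+\check\Nn_t\text{ under }\Pi .
\end{equation}

For $\delta\in\{0,2\}$, let $\M_\delta$ be the measure on paths on $[0,H]$ given by the process of type $\delta$ with initial measure $m_\delta$. On positive paths it is invariant under reversal. Let $\M^{b}$ correspond to the initial measure $m_2$, with type $2$ on $[0,b]$ and type $0$ afterwards. Set $\M_1(\mathrm df):=\int_0^H(f(b)+4)\,\M^b(\mathrm df)\ud b$. Finally put
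\begin{gather*}
u_3:=\cR_0(zu_1),\qquad u_4:=\cR_0\Big(\frac z{z+4}u_2\Big),\\
Q_0:=\frac{u(z_-)u_4(z_+)+u_3(z_-)u(z_+)}A,\qquad Q_1:=u_1(z_-)u(z_+),\qquad Q_2:=\frac{u_1(z_-)u_2(z_+)}A .
\end{gather*}

\begin{lemma}\label{dec}
For $\lambda>0$, as measures on $\cC$,
\[
\int_0^\infty e^{-\lambda t}\,\Nn_t\ud t=e^{-\lambda\|f\|}\big(AQ_0\,\M_0+Q_1\,\M_1+AQ_2\,\M_2\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{RK} with $b=X(t)>0$. Use the Markov property at $0$, at $b$ and at the ends of the window. Use the symmetry of each type to reverse the pieces which lie between $b$ and the window. The pieces outside the window are then read outwards from it. Given $f$, they must stay below $a$, and integration over the length of a bounded piece of type $\delta$ produces $\cR_\delta$. An unbounded piece produces $u$. Since $\mathrm dr=r\,m_0(\mathrm dr)=(r+4)\,m_2(\mathrm dr)$, the four possible positions of the window give the following factors.
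\begin{center}
\begin{tabular}{l|c|c|c}
position of the window&left factor&window&right factor\\\hline
to the right of $b$&$\cR_0(zu_1)=u_3$&$\M_0$&$u$\\
around $b$, to the right of $0$&$\cR_2u=u_1$&$\M_1$&$u$\\
inside $(0,b)$&$\cR_2u=u_1$&$\M_2$&$\cR_2((z+4)u)=u_2$\\
to the left of $0$&$u$&$\M_0$&$\cR_0(\frac z{z+4}u_2)=u_4$
\end{tabular}
\end{center}
In the last line, $z/(z+4)$ is the density of $m_2$ with respect to $m_0$, taken at the origin.
\end{proof}

Let $h_1:=-\partial h/\partial s$ and $g(y,y'):=I(sy)I(sy')G(y\vee y')$. The function $h_1$ is the bounded solution of $2sf-(yf')'=2h$ on $(0,1]$ with $f(1)=0$. As for \eqref{u2}, this gives
\begin{equation}\label{h1}
h_1(y)=2\int_0^1g(y,y')h(y')\ud y'=2\int_y^1h+\frac{I(s)-I(sy)}{sI(s)^2},\qquad\kappa:=h_1(0)=2\int_0^1h^2 .
\end{equation}
Since $h(y)=\int_y^1I(sy)I(sv)^{-2}v^{-1}\ud v$, Lemma \ref{bounds} shows that for $s\in\Hh$,
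\begin{equation}\label{hb}
|h(y)|+|h_1(y)|\le\frac{C_n\log(1/y)}{(1+|s|y)^n},\qquad\Big|h(y)-\log\frac1y\Big|\le C|s|,\qquad|h_1(y)-\kappa|\le C\sqrt y .
\end{equation}
The last bound comes from $h_1'=-2h-I'(sy)/I(s)^2$.

\begin{lemma}\label{ker}
For large $a$, $\sqrt a\le z_\pm\le a$ and $\re s=-1/4$,
\[
|Q_0-h_1(y_-)h(y_+)|+|Q_1-h(y_-)h(y_+)|+|Q_2-h(y_-)h_1(y_+)|\le\frac{C\,(y_-y_+)^{-C}}{\Lambda^2(1+|s|)^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{green} and Lemma \ref{bounds}(i), $|g_0|\le4\Lambda$ and $|g_2(z,z')|\le4\log(a/z')$. Hence $u_1$, $u_2/A$, $u_3/A$ and $u_4/A$ are $O(\Lambda^3)$ on $[0,a]$. By Lemma \ref{bounds}(ii) and \eqref{u2}, $u$ and $u_2/A$ are $O((1+|s|y)^{-n})$ for $z\ge1$ and every $n$. Each product in $Q_0,Q_1,Q_2$ contains one of these two functions. Together with \eqref{hb}, this settles the case $|s|>\Lambda$.

Let now $|s|\le\Lambda$. We write $\tO(v)$ for a quantity bounded by $C(1+|s|)^C(1+\log(1/y))^C\,v$. By \eqref{psiI}, \eqref{u2} and \eqref{h1}, for all $z\in[0,a]$,
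\begin{equation}\label{e0}
u(z)=\frac{h(y)}D\big(1+O(a^{-1/2})\big),\qquad\frac{u_2(z)}A=\frac{h_1(y)+O(a^{-1/2})}D .
\end{equation}
From now on $z\ge\sqrt a$. Then \eqref{green} and \eqref{psiI} give $g_2(z,z')=g(y,y')+O(a^{-1/3})$. Moreover
\[
g_0(z,z')=g(y,y')-h(y)h(y')/D,
\]
because the right side is a Green function of the same operator and vanishes at both ends. The kernels $g$ and $g_0$ are $O(\log(1/y))$, and $g(y,y')=h(y)I(sy')$ for $y'\le y$.

In $u_1=2\int_\eps^1g_2\,u\ud y'/y'$, we may thus replace the kernel by $h(y)I(sy')$ on all of $[\eps,1]$, at the cost of $\tO(1/\Lambda)$. By \eqref{key},
\begin{equation}\label{e1}
u_1(z)=\frac{h(y)}D\big(D^2+\beta_\eps(s)\big)+\tO(\Lambda^{-1})=Dh(y)+\tO(\Lambda^{-1}).
\end{equation}
Insert this in $u_3/A=2\int_\eps^1g_0\,u_1\ud y'$. The part $z'<\sqrt a$ is $O(a^{-1/3})$, so \eqref{h1} gives
\begin{equation}\label{e3}
u_3(z)/A=Dh_1(y)-\kappa h(y)+\tO(\Lambda^{-1}).
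\end{equation}
Finally $Du_4/A=2\int_\eps^1g_0\,h_1(y')\ud y'/y'+\tO(1)$, and the part $y'>y$ of the integral is $\tO(1)$. For $y'\le y$ we have $g(y,y')-h(y)=g(y,y')(1-1/I(sy'))=\tO(y')$. With \eqref{hb}, this gives
\[
g_0(z,z')h_1(y')=\kappa h(y)\Big(1-\frac{\log(1/y')}D\Big)+\tO\big(\sqrt{y'}+\Lambda^{-1}\big).
\]
Integrate, and use $2\Lambda-\Lambda^2/D=D+\tO(1)$. We get
\begin{equation}\label{e4}
u_4(z)/A=\kappa h(y)+\tO(\Lambda^{-1}).
\end{equation}

Now substitute \eqref{e0}--\eqref{e4} in $Q_0,Q_1,Q_2$. In $Q_0$ the two terms $\pm\kappa h(y_-)h(y_+)/D$ cancel. Each remaining error is either $O(a^{-1/4})$, or $\tO(\Lambda^{-2})$ times a value of $h$ or $h_1$ at $y_\pm$. The first bound of \eqref{hb} finishes the proof.
\end{proof}

\emph{End of the proof of the theorem.} We may assume that $t$ is large. Constants may depend on $K$.

\emph{Inversion in time.} The function $h$ solves $(yh')'=2sh$. By the Feynman--Kac formula, $h(e^{-r})/r$ is the Laplace transform of $\int_0^\infty e^{-R}$ for a three-dimensional Bessel process started at $r$. So $h(y_-)h(y_+)$ is the transform, in the variable $s$, of a nonnegative function $q=q_{y_-,y_+}$ which vanishes on $(-\infty,0]$. The transform of $\tau q(\tau)$ is $h_1(y_-)h(y_+)+h(y_-)h_1(y_+)$. By \eqref{hb} and $|yh'(y)|\le C(1+|s|)$, the function $q$ and its first derivatives in $\tau,y_-,y_+$ are bounded by $C(y_-y_+)^{-C}$.

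Similarly, each $Q_i$ is the transform of a nonnegative function $q_i$ which vanishes on $(-\infty,0]$. Inversion along $\re s=-1/4$ and Lemma \ref{ker} give $q_i\le C(y_-y_+)^{-C}$ and
\begin{equation}\label{qerr}
|q_0(\tau)+q_2(\tau)-\tau q(\tau)|+|q_1(\tau)-q(\tau)|\le C\Lambda^{-2}(y_-y_+)^{-C}e^{-\tau/4}\mathbf 1_{\{\tau\ge0\}} .
\end{equation}
Fix a small $\gamma>0$ and let $\cC_t:=\{f\in\cC:\ t^{1-\gamma}\le f\le t^{1+\gamma}\}$. By Lemma \ref{dec} and the uniqueness of Laplace transforms, for almost every $t$ we have on $\cC_t$
\begin{equation}\label{Nt}
\Nn_t=q_0(\tau)\,\M_0+q_1(\tau)A^{-1}\M_1+q_2(\tau)\,\M_2,\qquad\tau:=(t-\|f\|)/A .
\end{equation}

\emph{Comparison with Brownian motion.} Let
\[
\eta(z):=\log\frac{z+2+\sqrt{z(z+4)}}2,\qquad\text{so that}\qquad\eta'(z)=\frac1{\sqrt{z(z+4)}},\qquad0\le e^{\eta(z)}-z\le2 .
\]
If $Z$ is of type $\delta$, It\^o's formula shows that $\eta(Z)$ is a Brownian motion with drift $(\delta-1)/\sqrt{Z(Z+4)}$. We describe $f$ by the coordinate $\bar f:=e^{\eta(f)}$. Let $\Ww$ be the measure under which $\log\bar f$ is a Brownian motion on $[0,H]$ with Lebesgue initial measure.

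On $\cC_t$ the drift is $O(t^{\gamma-1})$, and $\mathrm dm_\delta/\mathrm d\eta=1+O(t^{\gamma-1})$. The starting point $\eta(z_-)$ ranges over an interval of length $O(\log t)$. By Girsanov's theorem, the restrictions to $\cC_t$ of
\[
\M_0-\Ww,\qquad\M_2-\Ww,\qquad A^{-1}\big(\M_1-\|f\|\,\Ww\big)
\]
have total variation $O(t^{-1/2})$. Since $q_i\le Ct^{C\gamma}$ on $\cC_t$, making these three replacements in \eqref{Nt} costs $O(t^{-1/4})$ if $\gamma$ is small.

Write $\bar f=\bar a\,e^{-\omega}$ with $\bar a:=\max\bar f$. Then $\Ww$ is the product of $\mathrm d\bar a/\bar a$ and of the law of $\omega=\max_{[0,H]}B-B$. On $\cC_t$ we have $1/y_\pm\le Ce^{\max\omega}$ and $\tau\ge t/(2\bar a)-H$, and $\tau\ge0$ forces $\bar a\le2te^{\max\omega}$. The $\Ww$-integral over $\cC_t$ of the right side of \eqref{qerr} is therefore at most
\[
\frac C{(\log t)^2}\,\E\Big[e^{C\max\omega}\int_0^{2te^{\max\omega}}e^{-t/(8\bar a)}\frac{\ud\bar a}{\bar a}\Big]=O\big((\log t)^{-2}\big).
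\]
As $\tau+\|f\|/A=t/A$ and $\|f\|/A\le H$, it follows that, on $\cC_t$, the measure $\Nn_t$ is within $O((\log t)^{-2})$ of $(t/A)q(\tau)\Ww$ in total variation.

Since $|f-\bar f|\le2$, the bounds on the derivatives of $q$ allow us to replace $A$, $\|f\|$, $y_-$, $y_+$ by $\bar a$, $\|\bar f\|$, $e^{-\omega(0)}$, $e^{-\omega(H)}$, at a further cost $O(t^{-1/4})$. The resulting measure is invariant under reversal. So, on $\cC_t$, the measure $\Nn_t+\check\Nn_t$ is within $O((\log t)^{-2})$ of
\[
\Ww_t:=\frac{2t}{\bar a}\ q_{e^{-\omega(0)},\,e^{-\omega(H)}}\Big(\frac t{\bar a}-\int_0^He^{-\omega}\Big)\,\mathbf 1_{\{\bar f\in\cC\}}\,\Ww .
\]

\emph{Identification of $\Ww_t$.} We use the decomposition of Brownian motion at its maximum into two meanders \cite{Denisov}, and the density of the meander with respect to the Bessel process \cite{Imhof}. Together they say that the zero $x$ of $\omega$ and the path $\omega(x+\cdot)$ have the joint law
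\[
\frac{\mathrm dx}{2R(-x)R(H-x)}\ \Pp\big(R|_{[-x,H-x]}\in\cdot\,\big),\qquad0<x<H .
\]
Given $R|_{[-x,H-x]}$, the function $q/(R(-x)R(H-x))$ is the density of the integral of $e^{-R}$ outside $[-x,H-x]$. The change of variable $\bar a\mapsto t/\bar a$ turns $t\ud\bar a/\bar a^2$ into Lebesgue measure. Hence $\Ww_t$ is the law of $t\,\fR(\cdot-x)|_{[0,H]}$, where $x$ is uniform on $[K,K+1]$ and independent of $R$.

In particular $\Ww_t$ is a probability, and its image under $\Pi$ is the law of $t\fR|_{[-K,K]}$. It gives mass $1-O((\log t)^{-2})$ to $\cC_t$, because $\log U$ and $\max_{[-H,H]}R$ are square integrable.

By \eqref{minor}, the law of $e^{\eta(L(t,m^*(t)+\cdot))}$ on $[-K,K]$ is thus at least a measure which is within $O((\log t)^{-2})$ of the law of $t\fR$ on $[-K,K]$. Both laws are probabilities, so their total variation distance is at most $C(\log t)^{-2}$, for almost every large $t$. The function $\sigma^*$ is left-continuous, hence so is $m^*$. Both laws are therefore weakly left-continuous in $t$, and the bound extends to every large $t$ by lower semicontinuity of the total variation distance. A maximal coupling and the inequality $0\le e^{\eta(z)}-z\le2$ complete the proof.\hfill$\square$

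\end{document}
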